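\documentclass[12pt]{article}
\def\R{{\mathbf{R}}}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\begin{document}
\title{Zeros of eigenfunctions of even anharmonic oscillators:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf 1. Introduction}
\end{center}
\vspace{.1in}

Let $P$ be a non-constant even polynomial with real coefficients,
the leading one being positive. An {\em eigenfunction} for the
potential $P$ is a solution $y\not\equiv 0$ of
\begin{equation}
\label{problem}
-y''+P(z)y=\lambda y,\qquad y(x)\to 0\quad\mbox{as}\quad
x\to\pm\infty,\; x\in\R.
\end{equation}
From the general theory we need only that solutions of this
equation are entire, that every eigenvalue $\lambda$ is real, and
that every eigenspace has dimension one \cite{BS,S}.
Our purpose is to give a short proof of the following result of
Eremenko, Gabrielov and Shapiro \cite{EGS}.
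\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em If $\deg P=4$, then every zero of every
eigenfunction of $(\ref{problem})$ is real or purely imaginary.}
\vspace{.1in}

The proof below gives the same conclusion for the zeros of $y'$.

As recounted in \cite{EGS}, the case of a quartic with no $z^2$
term is Hille's solution \cite[pp.~617--618]{Hille} of a problem of
Titchmarsh \cite[p.~147]{Tit}. The general case is obtained in
\cite{EGS} from the asymptotic values of a ratio of two solutions.
This ratio determines a cell decomposition of the plane, which is
reduced to a tree, and the possible trees are then classified.
The method was developed further in \cite{EG}. I know of no
published proof of the general case by another method.

The paper \cite{EGS} also treats eigenfunctions
\begin{equation}
\label{eig}
y=Qe^T,\qquad\mbox{$Q$ and $T$ polynomials},
\end{equation}
which we call {\em elementary}. For completeness we include short
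proofs of its results about them.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em If $\deg P=6$, then every zero of every
elementary eigenfunction is real or purely imaginary.}
\vspace{.1in}

\noindent
{\bf Corollary.} {\em If $\deg P=6$ and $(\ref{problem})$ has an
elementary eigenfunction, then
$$P(z)=c^2z^6+2bcz^4+\{b^2-c(4m+2p+3)\}z^2+P(0)$$
for some $c>0$, $b\in\R$, $p\in\{0,1\}$ and an integer $m\geq 0$.}
\vspace{.1in}

These are the quasi-exactly solvable sextics of Turbiner and
Ushveridze. For them, Ushveridze located the zeros by the
electrostatic method of Stieltjes \cite[pp.~53--56]{Ush}.
Section~4 is that classical argument; we only observe that it needs
no prior classification of the potentials.

The proof of Theorem 1 consists of two integrations by parts.
Take $P(z)=z^4+bz^2$, and suppose that $y$ has a zero $\zeta$ in
the open first quadrant. Integration from $0$ to $\zeta$ shows that
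$\zeta^2$ is a root of a real cubic, and Vieta's formulas give
$\Im P(\zeta)>0$. Integration from $\zeta$ to the right then
contradicts the decay of $y$.

The identity that we integrate is Hille's Green transform
\cite{Hille0}, \cite[\S 11.3]{Hille}. Its use on rays from the
origin and on horizontal lines is well established, for instance
in \cite{LMSW,Mez,Shin}. What is added here is the analysis of the
cubic, which shows that these two paths together exclude the whole
quadrant, for every real $b$.

Theorem 2 does not extend to higher degrees:
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em For each integer $k\geq 2$, some potential
of degree $4k+2$ has an elementary eigenfunction with a zero that is
neither real nor purely imaginary.}
\vspace{.1in}

In \cite{EGS} this is derived from an existence theorem of
Nevanlinna. Section~5 gives explicit examples.
\vspace{.2in}

\begin{center}
{\bf 2. Preliminaries}
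\end{center}
\vspace{.1in}

If $y$ is an eigenfunction, then so are $y(-z)$ and
$\overline{y(\overline z)}$, with the same eigenvalue.
Hence $y$ is even or odd, and after multiplication by a constant it
is real on $\R$. In particular $y(0)y'(0)=0$, and the zeros of $yy'$
are symmetric about both axes.

If $u''=Vu$ on a real interval, with complex-valued $u$ and $V$, then
\begin{equation}
\label{green}
(\overline{u}\,u')'=|u'|^2+V|u|^2.
\end{equation}
This is the differential form of the Green transform.

We also need a weak form of decay on horizontal lines. It follows
from the usual asymptotic formulas \cite{S}, but a direct proof is
short.
\vspace{.1in}

\noindent
{\bf Lemma.} {\em Let $y$ be a real eigenfunction for
$P(z)=z^4+bz^2$, and let $s>0$. Then
$$\liminf_{x\to+\infty}|y(x+is)\,y'(x+is)|=0.$$}

{\em Proof.} Put $q=P-\lambda$. Choose $X\geq 1$ so that
$q(x)\geq x^4/4$ and $|q(x+it)|\leq 2x^4$ for $x\geq X$ and
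$0\leq t\leq s$. For such $x$ and $t$ let
$$E(x,t)=|y'|^2+\frac{x^4}{4}|y|^2\geq x^2|yy'|,$$
where $y$ and $y'$ are evaluated at $x+it$.

On $[X,\infty)$ the real function $g=-yy'$ satisfies
$$-g'=(y')^2+qy^2\geq E(x,0)\geq x^2|g|.$$
Thus both $g$ and $ge^{x^3/3}$ are non-increasing. Moreover
$g\geq 0$, since otherwise $(y^2)'=-2g$ would eventually exceed a
positive constant, contrary to $y\to 0$. So there is a constant $K$
such that
$$\int_n^{n+1}E(x,0)\,dx\leq g(n)\leq Ke^{-n^3/3},\qquad n\geq X,$$
and we can choose $x_n\in[n,n+1]$ with
$E(x_n,0)\leq Ke^{-n^3/3}$.

In the vertical direction, the equation $y''=qy$ gives
$$|\partial E/\partial t|\leq 2\left(|q|+x^4/4\right)|yy'|
\leq 5x^2E.$$
Therefore $E(x_n,s)\leq K\exp\{5s(n+1)^2-n^3/3\}\to 0$.
As $|yy'|\leq E$, the Lemma follows.
\vspace{.2in}

\begin{center}
{\bf 3. Proof of Theorem 1}
\end{center}
\vspace{.1in}

Subtracting $P(0)$ from $P$ and $\lambda$, and multiplying $z$ by a
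positive constant, we may assume that $P(z)=z^4+bz^2$ with $b\in\R$.
We take $y$ real on $\R$, and note that
\begin{equation}
\label{positive}
b>0\quad\mbox{implies}\quad\lambda>0.
\end{equation}
Indeed, otherwise $(y^2)''=2(y')^2+2(P-\lambda)y^2\geq 0$ on $\R$,
and a convex function tending to $0$ at both ends vanishes
identically.

Suppose that $yy'$ has a zero $\zeta$ off the axes. By symmetry we
may take $\zeta=\xi+is$ with $\xi>0$ and $s>0$. Then $w=\zeta^2$ is
not real.
\vspace{.1in}

\noindent
{\em Step 1. The segment from $0$ to $\zeta$.} We claim that
\begin{equation}
\label{key}
2\Re w+b>0.
\end{equation}
The function $u(t)=y(t\zeta)$ satisfies
$u''=(w^3t^4+bw^2t^2-\lambda w)u$, and $\overline{u}\,u'$ vanishes
at $t=0$ and at $t=1$. Integrating (\ref{green}) over $[0,1]$ we
obtain
$$Aw^3+bBw^2-\lambda Cw+D=0,$$
where
$$A=\int_0^1t^4|u|^2dt,\quad B=\int_0^1t^2|u|^2dt,\quad
C=\int_0^1|u|^2dt,\quad D=\int_0^1|u'|^2dt.$$
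Since $u$ is not constant, these four numbers are positive, and
$B>A$.

The real polynomial $Av^3+bBv^2-\lambda Cv+D$ in the variable $v$
thus has the non-real root $w$. Its other two roots are
$\overline{w}$ and a real number $-r$. By Vieta's formulas,
$$r|w|^2=\frac{D}{A},\qquad 2\Re w=r-\frac{bB}{A},\qquad
2r\Re w=|w|^2+\frac{\lambda C}{A}.$$
The first formula shows that $r>0$. If $b\leq 0$, the second gives
$$2\Re w+b=r+|b|\,(B/A-1)>0.$$
If $b>0$, the third and (\ref{positive}) give $\Re w>0$.
So (\ref{key}) holds in both cases.
\vspace{.1in}

\noindent
{\em Step 2. The horizontal ray from $\zeta$.}
Let $z=x+is$ with $x\geq\xi$. Then $\Im z^2=2xs>0$ and
$\Re z^2\geq\Re w$, so by (\ref{key})
$$\Im P(z)=(\Im z^2)(2\Re z^2+b)>0.$$
Put $J(x)=\Im\left(\overline{y(z)}\,y'(z)\right)$. We have
$J(\xi)=0$, and since $\lambda$ is real, (\ref{green}) gives
$$J'(x)=|y(z)|^2\Im P(z).$$
This is positive except at the isolated zeros of $y$. Hence
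$$|y(z)y'(z)|\geq J(x)\geq J(\xi+1)>0\qquad
\mbox{for all}\quad x\geq\xi+1,$$
which contradicts the Lemma. Theorem 1 is proved.
\vspace{.2in}

\begin{center}
{\bf 4. Proof of Theorem 2}
\end{center}
\vspace{.1in}

For a function of the form (\ref{eig}), the differential equation
in (\ref{problem}) reads
\begin{equation}
\label{subst}
P-\lambda=(T')^2+T''+\frac{Q''+2T'Q'}{Q}.
\end{equation}
If $\deg P=6$, this forces $\deg T'=3$. The rational function
$y'/y=T'+Q'/Q$ is real and odd by Section~2, and therefore so is its
polynomial part $T'$. Thus $T'=-cz^3-bz$ with real $b$ and $c$, and
$c>0$ by the boundary condition. The zeros of $y$ are simple, by
uniqueness for the Cauchy problem, and symmetric about both axes.
So, up to a constant factor,
\begin{equation}
\label{form}
y(z)=z^p\prod_{j=1}^m(z^2-w_j)\,
\exp\left(-\frac{cz^4}{4}-\frac{bz^2}{2}\right),
\end{equation}
where $p\in\{0,1\}$, $m\geq 0$, and the $w_j$ are distinct non-zero
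numbers forming a set invariant under conjugation. We must show that
they are real.

Let $\zeta^2=w_k$, and write $y=(z-\zeta)h$. Then $h(\zeta)\neq 0$,
while $2h'(\zeta)=y''(\zeta)=0$ by the differential equation.
Computing $h'(\zeta)/h(\zeta)$ from (\ref{form}) and dividing by
$\zeta$, we find
$$\frac{p+1/2}{w_k}+\sum_{j\neq k}\frac{2}{w_k-w_j}=cw_k+b.$$
If some $w_j$ is not real, choose $w_k$ with the largest imaginary
part, so that $\Im w_k>0$. Then the left side has negative imaginary
part and the right side has positive imaginary part. This
contradiction proves Theorem~2.
\vspace{.2in}

\begin{center}
{\bf 5. Examples for Theorem 3}
\end{center}
\vspace{.1in}

We use the familiar fact that (\ref{subst}) defines a polynomial $P$
whenever $Q$ divides $Q''+2T'Q'$; compare \cite{EG2}.
For $k\geq 2$ take
$$Q(z)=z^4+1,\qquad
T(z)=\frac{3z^4}{8}-\frac{z^{2k-2}}{2k-2}-\frac{z^{2k+2}}{2k+2}.$$
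Then $T'=\frac32z^3-z^{2k-3}Q$, so
$Q''+2T'Q'=(12z^2-8z^{2k})Q$. Hence $y=Qe^T$ satisfies $y''=Py$ with
$$P=(T')^2+T''+12z^2-8z^{2k},$$
which is real, even and monic of degree $4k+2$. As $2k+2>4$, the
function $y$ tends to $0$ at both ends of the real line. So it is an
eigenfunction with $\lambda=0$, and it vanishes at $e^{i\pi/4}$.
\vspace{.2in}

\begin{center}
{\bf 6. Sextics with an elementary eigenfunction}
\end{center}
\vspace{.1in}

The Corollary follows by comparing coefficients. By (\ref{form}) we
have $T'=-cz^3-bz$, and as $z\to\infty$,
$$Q'/Q=(2m+p)/z+O(z^{-3}),\qquad Q''/Q=O(z^{-2}).$$
Substitution in (\ref{subst}) gives
$$P(z)=(cz^3+bz)^2-3cz^2-2c(2m+p)z^2+O(1).$$
The remainder is a bounded polynomial, hence a constant, and this is
the formula of the Corollary.

\end{document}
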